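\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\rate}{\mathit{rate}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\hideLIPIcs
\nolinenumbers

\title{Computing Error Rates of Finite Transducers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{Finite state transducers, Edit distance, Uniformisation, Computable reals}

\begin{document}
\maketitle

\begin{abstract}
Two transducers are \emph{close} if their outputs differ by a bounded number of edits. When they are not close, or when closeness cannot be decided, the natural quantity is the \emph{error rate}: the worst-case number of edits per input letter on long inputs. We prove that the error rate is computable to any precision. This holds between rational functions and, more generally, from any real-time transducer to an input-unambiguous one, where inclusion and closeness are undecidable. If edits are allowed on both tapes, it holds from any rational relation to the star of any rational relation. We also compute the least error rate of a sequential implementation, to any precision for specifications with two competing runs and within a factor two for all rational functions. The main step is to show that periodic inputs come arbitrarily close to the worst case, although repeating a worst-case input may give rate zero.
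\end{abstract}

\section{Introduction}

A finite transducer is an automaton that writes while it reads, and so defines a \emph{rational relation} between words. The basic questions about these relations are undecidable. This is the case for inclusion and equivalence~\cite{Griffiths}, even for finite substitutions on a fixed regular language~\cite{KL}. It is also the case for \emph{uniformisation}, which asks whether a specification can be met by a sequential (input-deterministic) transducer.

\subparagraph*{Bounded error}
One way to relax these questions is to tolerate some edits in the output. Aiswarya, Manuel and Sunny~\cite{AMS} showed how to decide whether two rational functions stay within a bounded edit distance. Filiot, Jecker, Madnani and Sunny~\cite{FJMS} decided whether a rational function stays within a bounded distance of some sequential function. They also showed that uniformisation remains undecidable under this relaxation.

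A constant error budget thus leaves two gaps. It does not remove the undecidability. It also gives the same answer, infinity, to an implementation that is wrong once per million letters and to one that is wrong at every letter.

\subparagraph*{Error rates}
We divide the error by the length of the input. For relations $R$ and $S$, let $\rate(R,S)$ be the limit of $e_n/n$, where $e_n$ is the largest number of edits needed to turn an output of $R$ into an output of $S$, on an input of length at most $n$.

In the settings of this paper, subadditivity gives a computable sequence of upper bounds that converges to the rate. The difficulty is to know when to stop, and for this we need lower bounds. The obvious attempt is to repeat a bad input, and it fails.

\begin{example}\label{ex:repeat}
Let $R$ be the identity on $\{a,b\}^*$, and let $S$ exchange $a$ and $b$. The input $z=a^nb^n$ is a worst one of length $2n$, since $a^nb^n$ and $b^na^n$ are at Levenshtein distance $2n$. But the two outputs on $z^k$ are at distance at most $2n$ for every $k$: one of them is a shift of the other.
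\end{example}

Here another input, $a^k$, does reach the rate. In general an alignment may shift one output against the other by any amount. The worst inputs of length $n$ may have to defeat shifts at every scale up to $n$, and it is not clear that any finitely described family of inputs does as well.

\subparagraph*{Contributions}
We prove that periodic inputs always come arbitrarily close to the worst case (\cref{thm:periodic}). This supplies the missing lower bounds and has three consequences.
\begin{enumerate}
\item The rate from any real-time transducer to any \emph{input-unambiguous} transducer is computable (\cref{thm:inclusion}). In an input-unambiguous transducer the input determines the accepting sequence of states, but each step may offer several outputs. The class contains all rational functions and all finite substitutions on regular languages.
\item With edits on both tapes, the rate from $R$ to $S^*$ is computable for \emph{arbitrary} rational relations $R$ and $S$ (\cref{thm:star}).
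\item For input-unambiguous specifications with at most two simultaneous runs, the least rate of a sequential implementation is computable, and $\varepsilon$-optimal implementations can be synthesised. For an arbitrary rational function we obtain the same up to a factor two (\cref{thm:synthesis}).
\end{enumerate}
In each of the three settings it is undecidable whether the error is zero, whether it is bounded, and whether its rate is zero (\cref{thm:undec}). So the rate can be approximated where the exact and the bounded problems are out of reach.

We give no complexity bound, since termination of the algorithm rests on a compactness argument. We also do not settle the case where $S$ is arbitrary and not starred.

\subparagraph*{Other related works}
The unnormalised distance between transducers is studied in~\cite{AMS,FJMS,MS,DHJV}. To our knowledge its per-letter version was not known to be computable, even for two morphisms on a regular language.

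For regular \emph{languages}, the per-letter cost of repair was introduced by Benedikt, Puppis and Riveros~\cite{BPR}, and related distances by Fisman and Meirom~\cite{FM}. Colcombet and Daviaud~\cite{CD} compare distance automata up to any given relative error. In these works the cost is obtained by one pass over one word. Between transducers, two heads move independently over the same run.

For two \emph{independent uniformly random} words, the limit is a constant of Chv\'atal--Sankoff type~\cite{CS}. Its computability follows from Alexander's bound on the speed of convergence~\cite{Alexander}, adapted to edit distance by Bilardi and Schimd~\cite{BS}. Our two words are correlated and chosen by an adversary.

\Cref{thm:periodic} is analogous to the Berger--Wang formula for the joint spectral radius~\cite{BW}. Its proof borrows three known tools: the subadditive variational principle~\cite{Schreiber}, the shape function of first-passage percolation~\cite{ADH}, and Burago's halving argument for periodic metrics~\cite{Burago}. The new steps are the comparison of correlated words with independent ones (\cref{lem:upper}) and the splicing construction of \cref{sec:splice}.

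\section{Preliminaries}

\subparagraph*{Words}
Positions start at $0$. An \emph{interval} is a set $I=[i,j)$ of consecutive integers, possibly empty, and $x[I]$ is the corresponding factor of the word $x$. A \emph{finite substitution} $g$ assigns a non-empty finite set of words to each letter, and is extended to words by concatenation. Morphisms are a special case.

\subparagraph*{Transducers}
A \emph{real-time transducer} $\calS$ has finitely many transitions $p\xrightarrow{a\mid s}q$, where $a$ is a letter and $s$ a word, and one final output word for each final state. We write $\calS(u)$ for its set of outputs on $u$. Erasing the outputs gives its \emph{underlying automaton}, which we assume to be trim. A transition $(p,a,q)$ of this automaton carries the finite set of all $s$ with $p\xrightarrow{a\mid s}q$.

We call $\calS$ \emph{input-unambiguous} if its underlying automaton is unambiguous. It is \emph{unambiguous} if moreover each transition carries a single word, and \emph{sequential} if in addition the automaton is deterministic. Every rational function has an unambiguous transducer~\cite{Eilenberg}. The \emph{width} of $\calS$ is the largest number of states reachable on one input word.

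An arbitrary rational relation is given by a trim automaton with labels of the forms $(a,\epsilon)$ and $(\epsilon,b)$. Its star is taken for componentwise concatenation.

\subparagraph*{Distances and rates}
Throughout, $d$ is the Levenshtein distance or the insertion--deletion distance. We put $d((u,v),(u',v'))=d(u,u')+d(v,v')$. The distance to a set, or between two sets, is the \emph{least} distance between elements. For $\dom(R)\subseteq\dom(S)$, define
\[
\rate(R,S)=\lim_{n\to\infty}\frac1n\max\{d(v,S(u))\mid (u,v)\in R,\ |u|\le n\}.
\]
The larger of $\rate(R,S)$ and $\rate(S,R)$ is the per-letter form of the Hausdorff metric of~\cite{FJMS}. With edits on both tapes, define
\[
\rate_2(R,S)=\lim_{n\to\infty}\frac1n\max\{d((u,v),S)\mid (u,v)\in R,\ |u|+|v|\le n\}.
\]
An empty maximum is $0$. The existence of these limits is part of our theorems. A real number attached to an instance is \emph{computable} if an algorithm, given the instance and a rational $\varepsilon>0$, returns a rational within $\varepsilon$ of it.

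\subparagraph*{Stationary sources}
We use three standard facts~\cite{Walters} about the set $\mathcal M$ of shift-invariant probability measures on the infinite paths of a finite graph. It is convex and weakly compact. Its extreme points are ergodic. If $\mu$ is ergodic, then $\mu$-almost every path is \emph{generic}, meaning that every finite word occurs in it with limiting frequency equal to its $\mu$-probability.

\section{Alignment costs}

We isolate the three properties of edit distance that the proof uses.

\begin{definition}[Alignment cost]\label{def:cost}
An \emph{alignment cost} with constant $L\ge1$ is a computable map $c:\Sigma^*\times\Sigma^*\to\N$ such that:
\begin{description}
\item[(C1)] $c(\epsilon,\epsilon)=0$, and inserting or deleting a letter in either argument changes $c$ by at most $L$.
\item[(C2)] $c(xx',yy')\le c(x,y)+c(x',y')$.
\item[(C3)] For all $x,y$ there is a lattice path from $(0,0)$ to $(|x|,|y|)$, with steps $(1,0)$ and $(0,1)$, with the following property. If points of the path cut $(x,y)$ into $r$ consecutive pieces $(x_k,y_k)$, then $\sum_k c(x_k,y_k)\le c(x,y)+Lr$.
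\end{description}
We call the path in (C3) an \emph{optimal alignment}.
\end{definition}

\begin{lemma}\label{lem:cost}
Let $S$ be a rational relation and $g,h$ finite substitutions on $\Sigma$. Then
\[
c(x,y)=\min\{d((s,t),S^*)\mid s\in g(x),\ t\in h(y)\}
\]
is an alignment cost with a computable constant. In particular, so is $c(x,y)=d(g(x),h(y))$.
\end{lemma}

\begin{proof}
Let $m\ge1$ bound the length of the images of letters, and let $Q$ be the state set of a trim automaton for $S^*$. We take $L=2|Q|+4m$. The map $c$ is computable by finite search, since $(\epsilon,\epsilon)\in S^*$. Property (C1) is clear, and (C2) holds because $S^*$ is closed under concatenation.

For (C3), choose $s,t$ and $(s',t')\in S^*$ attaining $c(x,y)$. Fix an accepting run on $(s',t')$ and optimal edit scripts from $s$ to $s'$ and from $t$ to $t'$. Scan the run and the two scripts together from left to right. This gives a monotone sequence of pairs $(p,q)$ of positions in $s$ and $t$, in which each coordinate grows by at most one per step. Cutting at such pairs distributes the edits among the pieces, and cuts the run into segments. The label of a segment is within $2|Q|$ insertions of $S^*$, because the automaton is trim. So $r$ pieces have total distance at most $c(x,y)+2|Q|r$ to $S^*$.

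Let $\alpha(i)$ be the length of the part of $s$ produced by $x[0,i)$, and define $\beta(j)$ likewise for $t$ and $y$. Send $(p,q)$ to the largest $(i,j)$ with $\alpha(i)\le p$ and $\beta(j)\le q$. Join $(0,0)$ and these points by unit steps. The points $(i,j)$ of the resulting path can be attached, in order, to pairs $(p,q)$ with $|\alpha(i)-p|\le m$ and $|\beta(j)-q|\le m$. Cutting at $(\alpha(i),\beta(j))$ instead of $(p,q)$ changes each piece by at most $4m$ letters. This proves (C3).

For the last claim take for $S$ the identity, since then $d((s,t),S^*)=d(s,t)$.
\end{proof}

Fix a finite directed graph $G$ with vertex set $V$ and edge set $\Sigma$, and an alignment cost $c$ over $\Sigma$. Paths are words over $\Sigma$. We assume that $G$ has a cycle; in the applications, all rates are $0$ otherwise. Put
\[
f(n)=\max\{c(w,w)\mid w\text{ is a path of length }n\}.
\]
By (C2) the function $f$ is subadditive, so
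\begin{equation}\label{eq:rho}
\rho=\rho(G,c)=\lim_n f(n)/n=\inf_n f(n)/n
\end{equation}
exists. For a non-empty closed path $z$, the limit $\rho(z)=\lim_n c(z^n,z^n)/(n|z|)$ exists for the same reason, and $\rho(z)\le\rho$. It has explicit lower bounds, obtained by the halving argument of~\cite{Burago}.

\begin{lemma}\label{lem:halving}
For all $n\ge1$ we have $\rho(z)\ge\bigl(c(z^n,z^n)-7L|z|\bigr)/(n|z|)$.
\end{lemma}

\begin{proof}
Write $a_n=c(z^n,z^n)$ and $N=n|z|$. Let $\pi(t)$ be the point reached after $t$ steps by an optimal alignment of $(z^{2n},z^{2n})$. For $0\le t\le 2N$, the coordinates of $\pi(t+2N)-\pi(t)$ sum to $2N$. The first coordinate changes by at most one when $t$ increases by one, and its values at $t=0$ and $t=2N$ sum to $2N$. Hence $\pi(t+2N)-\pi(t)=(N,N)$ for some $t$.

Cut at $\pi(t)$ and $\pi(t+2N)$ into pieces $(x_k,y_k)$ for $k=1,2,3$. By periodicity $x_1x_3=y_1y_3=z^n$, so $a_n\le c(x_1,y_1)+c(x_3,y_3)$. Each of $x_2,y_2$ is within $2|z|$ insertions and deletions of $z^n$, so $a_n\le c(x_2,y_2)+4L|z|$. With (C3) we get $2a_n\le a_{2n}+7L|z|$, that is,
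\[
a_{2n}-7L|z|\ \ge\ 2\,(a_n-7L|z|).
\]
Iterating this inequality proves the lemma.
\end{proof}

\section{Periodic inputs approach the worst case}

This section proves our main result.

\begin{theorem}\label{thm:periodic}
For every finite graph $G$ with a cycle and every alignment cost $c$, the number $\rho(G,c)$ is the supremum of $\rho(z)$ over the non-empty closed paths $z$ of $G$.
\end{theorem}

\begin{corollary}\label{cor:computable}
The number $\rho(G,c)$ is computable from $G$, $c$ and $L$.
\end{corollary}

\begin{proof}
Enumerate the upper bounds $f(n)/n$, and the lower bounds of \cref{lem:halving} for all $z$ and $n$. By \eqref{eq:rho} and \cref{thm:periodic}, an upper and a lower bound eventually come within $\varepsilon$ of each other.
\end{proof}

We first outline the proof. The rate $\rho$ is attained by an ergodic source (\cref{lem:source}). Two factors of one sample may be cheap to align, as in \cref{ex:repeat}. But they are never much more expensive than factors of two \emph{independent} samples (\cref{lem:upper,lem:typical}). Replacing correlated material by independent material therefore cannot help the alignment.

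We then draw many independent samples, and keep $K$ of them whose self-alignment costs are nearly equal. The period takes its $i$th block from the $i$th sample. Within a block it behaves like a worst-case word, and between different blocks it behaves like two independent words. We show that this defeats every shift.

\subsection{A worst-case source}

The following is an instance of the subadditive variational principle~\cite{Schreiber}. We include its short proof.

\begin{lemma}\label{lem:source}
There is an ergodic measure $\mu$ on the infinite paths of $G$ such that, for $X$ distributed as $\mu$ and all $n$, we have $\E\,c(X[0,n),X[0,n))\ge\rho n$.
\end{lemma}

\begin{proof}
For a shift-invariant measure $\nu$ on $\Sigma^{\N}$, let $\varphi_n(\nu)$ be the expectation in the statement. It is subadditive in $n$. So $\lambda(\nu)=\lim_n\varphi_n(\nu)/n=\inf_n\varphi_n(\nu)/n$ is affine and upper semicontinuous. On $\mathcal M$ we have $\lambda\le\rho$.

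Choose paths $w_N$ of length $N$ with $c(w_N,w_N)=f(N)$. Let $\nu_N$ be the distribution of $w_N^\omega$ under a uniformly random shift, and let $\nu$ be a weak limit point. Under $\nu_N$, two consecutive edges fail to form a path with probability at most $1/N$, so $\nu\in\mathcal M$. Cut $w_N$ into blocks of length $n$ and two shorter end pieces, apply (C1) and (C2), and average over the $n$ possible offsets. This gives
\[
\rho N\le f(N)\le (N/n)\,\varphi_n(\nu_N)+4Ln .
\]
Hence $\varphi_n(\nu)\ge\rho n$ for all $n$, and $\lambda(\nu)=\rho$.

The maximisers of $\lambda$ thus form a non-empty compact face of $\mathcal M$. Any extreme point $\mu$ of this face is ergodic and satisfies $\inf_n\varphi_n(\mu)/n=\rho$.
\end{proof}

Fix such a $\mu$. A generic path visits every edge of positive probability infinitely often, so all these edges lie in one strongly connected component of $G$.

\subsection{Correlated words against independent words}

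Let $X$ and $Y$ be independent and distributed as $\mu$, and put
\[
\Gamma(a,b)=\E\,c(X[0,a),Y[0,b)),\qquad \gamma(a,b)=\lim_n\Gamma(na,nb)/n .
\]
By stationarity, (C1) and (C2), the function $\Gamma$ is subadditive on $\N^2$ and $L$-Lipschitz in each variable. So the limit exists and $\gamma\le\Gamma$. Moreover $\gamma$ extends to a positively homogeneous, convex function on $[0,\infty)^2$, again $L$-Lipschitz in each variable.

The next lemma assumes no independence between $x$ and $y$. We will use it with $x=y$.

\begin{lemma}\label{lem:upper}
Let $x$ and $y$ be generic for $\mu$. Then, uniformly over all intervals $I,J\subseteq[0,N)$,
\[
c(x[I],y[J])\le\gamma(|I|,|J|)+o(N).
\]
\end{lemma}

\begin{proof}
Fix $m\ge1$. Choose $n\ge1$ such that
\begin{equation}\label{eq:directions}
\Gamma(na,n(m-a))\le n\gamma(a,m-a)+n\qquad\text{for all }a\in\{0,\dots,m\}.
\end{equation}
Given $I,J$, not both empty, put
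\[
a=\Bigl\lfloor\frac{m|I|}{|I|+|J|}\Bigr\rfloor,\qquad
r=\Bigl\lfloor\frac{|I|+|J|}{nm}\Bigr\rfloor,\qquad
(a',b')=(na,\,n(m-a)).
\]
Then $ra'$ differs from $|I|$, and $rb'$ from $|J|$, by at most $2N/m+nm$.

Let $H=\lceil N/m\rceil$, and let $i_0$ and $j_0$ be the left ends of $I$ and $J$. For $s,t\in[0,H)$, replace $I$ by the interval of length $ra'$ starting at $i_0+s$, and $J$ by the interval of length $rb'$ starting at $j_0+t$. Cut each into $r$ equal parts $I_k^s$ and $J_k^t$. By (C1) and (C2),
\begin{equation}\label{eq:blocks}
c(x[I],y[J])\le\sum_{k<r}c\bigl(x[I_k^s],y[J_k^t]\bigr)+O\bigl(L(N/m+nm)\bigr),
\end{equation}
with an absolute implied constant.

Now draw $s$ and $t$ independently and uniformly. For each $k$, the words $x[I_k^s]$ and $y[J_k^t]$ are then independent. The law of $x[I_k^s]$ is the empirical distribution of the factors of length $a'$ at $H$ consecutive starting positions. For large $N$ these positions lie in $[0,5N)$. Since $x$ is generic, the number of occurrences of a fixed word at starting positions below $j$ is $j$ times its probability, up to $o(N)$, uniformly for $j\le5N$. As $H\ge N/m$, the empirical distribution converges to the one given by $\mu$, uniformly in $k$, $I$ and $J$. The same holds for $y$.

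Each term of the sum in \eqref{eq:blocks} therefore has expectation $\Gamma(a',b')+o(1)$. By \eqref{eq:directions}, the sum has expectation at most $\gamma(ra',rb')+rn+o(N)$, and $rn\le 2N/m$. Since $\gamma$ is Lipschitz,
\[
c(x[I],y[J])\le\gamma(|I|,|J|)+O(LN/m)+o(N).
\]
This holds for every $m$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:typical}
Let $\eta>0$. With probability tending to $1$ as $N\to\infty$, the following hold for all intervals $I,J\subseteq[0,N)$:
\begin{description}
\item[(a)] $c(X[I],X[J])\le\gamma(|I|,|J|)+\eta N$;
\item[(b)] $c(X[I],X[I])\ge\rho|I|-\eta N$;
\item[(c)] $c(X[I],Y[J])\ge\gamma(|I|,|J|)-\eta N$.
\end{description}
In particular $\gamma(1,1)\ge\rho$.
\end{lemma}

\begin{proof}
Item (a) follows from \cref{lem:upper}. For (b) and (c), both sides are Lipschitz in the ends of the intervals. So it suffices to treat, with $\eta/2$ in place of $\eta$, the boundedly many intervals whose ends have the form $\lfloor jN/m\rfloor$, for a large constant $m$.

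For one such choice, put $Z_N=\bigl(c(X[I],Y[J])-\gamma(|I|,|J|)\bigr)/N$. These variables are uniformly bounded, and $\E Z_N\ge0$ because $\Gamma\ge\gamma$. Their positive parts tend to $0$ almost surely by \cref{lem:upper}. Hence $\E|Z_N|\to0$, which gives (c).

The same argument gives (b). The variable $c(X[I],X[I])$ has expectation at least $\rho|I|$ by \cref{lem:source}, and is at most $f(|I|)\le\rho|I|+o(N)$.

Finally, (a) and (b) with $I=J=[0,N)$ give $\rho\le\gamma(1,1)+2\eta$ for every $\eta>0$.
\end{proof}

Let $q\in[-L,L]$ be a subgradient at $t=1$ of the convex function $t\mapsto\gamma(1,t)$. Define the linear form $\Lambda(a,b)=\rho a+q(b-a)$. By homogeneity, continuity and $\gamma(1,1)\ge\rho$,
\begin{equation}\label{eq:support}
\gamma(a,b)\ge\Lambda(a,b)\quad\text{for all }a,b\ge0,\qquad\text{and}\qquad\Lambda(a,a)=\rho a .
\end{equation}

\subsection{Splicing a period}\label{sec:splice}

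Fix an integer $K\ge2$. Let $T$ be a large multiple of $K$, and put $N=KT$ and $\tau=T/K=N/K^2$.

The \emph{type} of a word $W$ of length $N$ is the table of the integers $\lfloor c(W[I],W[J])/\tau\rfloor$, where $I,J\subseteq[0,N)$ range over the intervals whose ends are multiples of $\tau$. There are $K^2+1$ possible ends, and the entries lie between $0$ and $2LK^2$. So the number of types is at most some $M$ that depends on $K$ and $L$ but \emph{not on $T$}. If $W$ and $W'$ have the same type, then rounding the ends shows that
\begin{equation}\label{eq:type}
\bigl|c(W[I],W[J])-c(W'[I],W'[J])\bigr|\le 9L\tau\qquad\text{for all intervals }I,J\subseteq[0,N).
\end{equation}

Draw $KM$ independent samples of length $N$ from $\mu$. Apply \cref{lem:typical} with $\eta=1/K^2$, so that $\eta N=\tau$. For all large $T$, with positive probability, every sample satisfies (a) and (b), and every ordered pair of distinct samples satisfies (c). By the pigeonhole principle, $K$ of the samples have the same type. Call them $W_1,\dots,W_K$.

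Let $B_i=[(i-1)T,iT)$ be the $i$th \emph{block}, and define
\[
z=W_1[B_1]\;W_2[B_2]\cdots W_K[B_K].
\]
For intervals $I\subseteq B_i$ and $J\subseteq B_j$ we have
\begin{align}
c(z[I],z[J])&\ge\Lambda(|I|,|J|)-\tau&&\text{if }i\ne j,\label{eq:off}\\
c(z[I],z[J])&\ge c(W_1[I],W_1[J])-9L\tau&&\text{for all }i,j.\label{eq:dominate}
\end{align}
Indeed, if $i\ne j$ then $c(z[I],z[J])\ge\gamma(|I|,|J|)-\tau$ by (c). This gives \eqref{eq:off} by \eqref{eq:support}, and \eqref{eq:dominate} by (a) for $W_1$. If $i=j$, then \eqref{eq:dominate} follows from \eqref{eq:type}.

\begin{lemma}\label{lem:square}
For all intervals $I,J\subseteq[0,N)$ we have $c(z[I],z[J])\ge\Lambda(|I|,|J|)-27LT$.
\end{lemma}

\begin{proof}
Draw an optimal alignment of $(z[I],z[J])$ in the square $[0,N]^2$, starting at the left ends of $I$ and $J$. Cut it each time one of its coordinates reaches a new multiple of $T$. This gives at most $2K$ pieces. Each piece is contained in a closed cell $[(i-1)T,iT]\times[(j-1)T,jT]$. Assign one such cell to each piece, and call the piece \emph{diagonal} if $i=j$.

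Suppose that some piece is diagonal. Consider all the pieces from the first diagonal one to the last diagonal one, inclusive. Together they cover a pair of intervals $(I',J')$. The left ends of $I'$ and $J'$ differ by at most $T$, and so do their right ends. The total cost of these pieces is at least
\begin{align*}
&c(W_1[I'],W_1[J'])-18LT&&\text{by \eqref{eq:dominate}, (C2) and }K\tau=T\\
\ge\ &c(W_1[I'],W_1[I'])-20LT&&\text{by (C1)}\\
\ge\ &\rho|I'|-21LT&&\text{by (b)}\\
\ge\ &\Lambda(|I'|,|J'|)-23LT&&\text{since }|q|\le L\text{ and }\bigl||J'|-|I'|\bigr|\le2T.
\end{align*}
All remaining pieces satisfy \eqref{eq:off}; if no piece is diagonal, this covers every piece. They lose at most $2K\tau=2T$ in total against $\Lambda$. Since $\Lambda$ is linear, the costs of all pieces sum to at least $\Lambda(|I|,|J|)-25LT$. By (C3), this sum is at most $c(z[I],z[J])+2KL$, and $K\le T$.
\end{proof}

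\begin{proof}[Proof of \cref{thm:periodic}]
Take an optimal alignment of $(z^n,z^n)$, and cut it each time one of its coordinates reaches a new multiple of $N$. There are at most $2n$ pieces, each of the form $(z[I],z[J])$. By \cref{lem:square}, (C3) and \eqref{eq:support},
\[
c(z^n,z^n)\ge\Lambda(nN,nN)-54nLT-2nL\ge n\,(\rho KT-56LT).
\]
The word $z$ need not be a path. But each of its $K$ blocks is a path, and all of them lie in one strongly connected component. Inserting at most $|V|$ edges after each block gives a closed path $\hat z$. By (C1), $c(\hat z^n,\hat z^n)\ge c(z^n,z^n)-2nLK|V|$. As $\rho(\hat z)\ge0$, we obtain
\[
\rho(\hat z)\ge\frac{\rho KT-56LT-2LK|V|}{KT+K|V|}.
\]
The right-hand side tends to $\rho-56L/K$ as $T\to\infty$. Since $K$ was arbitrary, the supremum over closed paths is at least $\rho$. The converse inequality was noted before \cref{lem:halving}.
\end{proof}

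\section{Error rates of rational relations}

We now apply \cref{cor:computable} to inclusion and to uniformisation. We then show that the corresponding decision problems are undecidable.

\subparagraph*{Approximate inclusion}

\begin{theorem}\label{thm:inclusion}
Let $\calR$ be a real-time transducer and $\calS$ an input-unambiguous transducer with $\dom(\calR)\subseteq\dom(\calS)$. Then $\rate(\calR,\calS)$ exists and is computable.
\end{theorem}

\begin{proof}
Let $G$ be the product of $\calR$ with the underlying automaton of $\calS$, restricted to the vertices and edges that lie on accepting paths. For an edge $e$, let $g(e)$ be the word output by $\calR$, and $h(e)$ the set carried by the transition of $\calS$. By \cref{lem:cost}, $c(x,y)=d(g(x),h(y))$ is an alignment cost.

Every pair $(u,v)\in\calR$ comes from an accepting path $w$ of length $|u|$. Since $\calS$ is input-unambiguous, $\calS(u)$ is $h(w)$ followed by one final output. Hence $d(v,\calS(u))=c(w,w)+O(1)$. Conversely, every path of $G$ extends to an accepting path by adding at most $2|V|$ edges, and this changes its cost by $O(1)$.

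So the maximum in the definition of the rate lies between $f(n-2|V|)-O(1)$ and $\max_{m\le n}f(m)+O(1)$. The rate therefore equals $\rho(G,c)$, and \cref{cor:computable} applies.
\end{proof}

\begin{remark}
For two rational functions with the same domain, the rate can also be computed to any \emph{relative} precision, because it is decidable whether it vanishes. By~\cite{AMS}, the functions are close exactly when every loop of $G$ has conjugate outputs $(s,t)$, and this is decidable. If they are close, the rate is $0$. If $s$ and $t$ are not conjugate, then either $|s|\ne|t|$ or $s$ is not a factor of any power of $t$. In both cases $d(s^n,t^n)\ge n$, so the rate is positive.
\end{remark}

\begin{theorem}\label{thm:star}
For arbitrary rational relations $R$ and $S$, the number $\rate_2(R,S^*)$ exists and is computable.
\end{theorem}

\begin{proof}
Let $G$ be a trim automaton for $R$ with one letter per transition. Let $g$ and $h$ be the morphisms that read off the two tapes, and let $c$ be the cost of \cref{lem:cost}. An accepting path $w$ with label $(u,v)$ has $|w|=|u|+|v|$ and $c(w,w)=d((u,v),S^*)$. As in the previous proof, the rate equals $\rho(G,c)$.
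\end{proof}

\subparagraph*{Approximate uniformisation and determinisation}

For an input-unambiguous transducer $\calS$, put
\[
\opt(\calS)=\inf\{\rate(\calD,\calS)\mid\calD\text{ is sequential and }\dom(\calD)=\dom(\calS)\}.
\]
If $\calS$ is approximately uniformisable or determinisable in the sense of~\cite{FJMS}, then $\opt(\calS)=0$.

Let $G$ be the accessible part of the product of the underlying automaton of $\calS$ with itself. For an edge $e$, let $g(e)$ and $h(e)$ be the sets carried by its two components, and put $c(x,y)=d(g(x),h(y))$. We call $\sigma(\calS)=\rho(G,c)$ the \emph{divergence} of $\calS$. It is computable by \cref{lem:cost} and \cref{cor:computable}.

\begin{theorem}\label{thm:synthesis}
Let $\calS$ be input-unambiguous of width at most $k$, where $k\ge2$. Suppose that $k=2$ or that $\calS$ is unambiguous. Then
\[
\tfrac12\,\sigma(\calS)\ \le\ \opt(\calS)\ \le\ \bigl(1-\tfrac1k\bigr)\,\sigma(\calS).
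\]
Given $\varepsilon>0$, one can construct a sequential $\calD$ with $\dom(\calD)=\dom(\calS)$ and
\[
\rate(\calD,\calS)\le\bigl(2-\tfrac2k\bigr)\opt(\calS)+\varepsilon .
\]
In particular, for $k=2$ the optimum is computable and $\calD$ is $\varepsilon$-optimal.
\end{theorem}

\begin{proof}
In this proof, a run is a sequence of states of the underlying automaton of $\calS$ that starts in an initial state.

For the lower bound, fix a sequential $\calD$ with the right domain. Take a path $w$ of $G$ of length $n$ with $c(w,w)=f(n)$, and extend it backwards to an initial vertex. We get two runs on a common input $u$ of length $n+O(1)$. Complete them to accepting runs on inputs $uu_1$ and $uu_2$, where $|u_1|$ and $|u_2|$ are bounded. The words $\calD(uu_1)$ and $\calD(uu_2)$ agree up to suffixes of bounded length. By input-unambiguity and the triangle inequality,
\[
f(n)\le d(\calD(uu_1),\calS(uu_1))+d(\calD(uu_2),\calS(uu_2))+O(1).
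\]
Hence $\rate(\calD,\calS)\ge\sigma(\calS)/2$.

For the upper bound, fix $T\ge1$. The transducer $\calD$ tracks the set of reachable states and buffers its input in chunks of $kT$ letters. Since the automaton is trim and unambiguous, each reachable state is reached by exactly one run. So at the end of a chunk there are at most $k$ runs. Their restrictions to the chunk are determined by the buffer and by the set of states reachable before the chunk. If there is no run, $\calD$ rejects. Otherwise it lists the runs as $r_1,\dots,r_k$, with repetitions if needed.

Cut the chunk into $k$ parts of length $T$. For the $j$th part, $\calD$ writes a word that $r_j$ can output on that part. If $k=2$, it chooses such a word closest to the set of outputs of the other run on that part. It accepts when a final state is reachable, and writes nothing for the last incomplete chunk.

On an accepted input, the accepting run extends one of the listed runs at the end of each chunk, say $r_i$. The error on the $i$th part is $0$. On the $j$th part, the runs $r_j$ and $r_i$ form a path $w$ of $G$ of length $T$, and the error is at most $c(w,w)\le f(T)$. This holds because the outputs are unique if $\calS$ is unambiguous, and by the choice of the word if $k=2$. Therefore
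\[
\rate(\calD,\calS)\le\bigl(1-\tfrac1k\bigr)\,f(T)/T .
\]
Letting $T\to\infty$ gives the upper bound. Since $\sigma(\calS)$ is computable, we can find $T$ with $f(T)/T\le\sigma(\calS)+\varepsilon$, and the corresponding $\calD$ is as required.
\end{proof}

\subparagraph*{Undecidability of rate zero}

Karhum\"aki and Lisovik~\cite{KL} proved that it is undecidable, given finite substitutions $\varphi$ and $\psi$, whether $\varphi(w)\subseteq\psi(w)$ for all $w\in ab^*c$. We combine this with the repetition argument used for uniformisation in~\cite{FJMS}.

\begin{theorem}\label{thm:undec}
The following problems are undecidable:
\begin{enumerate}
\item whether $\rate(\calR,\calS)=0$, for $\calR$ sequential and $\calS$ input-unambiguous with the same domain;
\item whether $\rate_2(R,S^*)=0$, for rational relations $R$ and $S$;
\item whether $\opt(\calS)=0$, for $\calS$ input-unambiguous of width two.
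\end{enumerate}
The same holds if one asks for bounded error, or for no error, instead of rate zero.
\end{theorem}

\begin{proof}
Take as letters the pairs $(x,s)$ with $x\in\{a,b,c\}$ and $s\in\varphi(x)$. Put $g(x,s)=s$ and $h(x,s)=\psi(x)$. Let $U$ be the regular set of words whose first components spell a word of $ab^*c$. The given instance is positive exactly when $g(u)\in h(u)$ for all $u\in U$.

Add a fresh letter $\#$, fixed by $g$ and $h$. Let $R$ and $S$ be the restrictions of $g$ and $h$ to $(U\#)^*$. Both have deterministic underlying automata, and $S=S^*$. Let $\calS'$ map $w0$ to $R(w)$ and $w1$ to $S(w)$, for two more fresh letters $0$ and $1$. It is input-unambiguous of width two.

If the instance is positive, then $R\subseteq S$. Moreover $\calS'$ is met without error by the sequential transducer that applies $g$ and ignores the last letter.

Otherwise, take $u\in U$ with $v=g(u)\notin h(u)$. Let $(u',v')\in S$ be at distance $\ell$ from $((u\#)^n,(v\#)^n)$. Split each word at the letters $\#$ into segments. One edit destroys at most two segments and creates at most two. So $u'$ has at most $2\ell$ segments other than $u$, and $v'$ has at least $n-2\ell$ segments equal to $v$. The $i$th segment of $v'$ belongs to the image under $h$ of the $i$th segment of $u'$. Hence $n-2\ell\le2\ell$, that is, $\ell\ge n/4$.

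It follows that $\rate_2(R,S^*)>0$. Taking $u'=(u\#)^n$ shows that $\rate(R,S)>0$ and $\sigma(\calS')>0$. By \cref{thm:synthesis}, $\opt(\calS')>0$.
\end{proof}

\section{Future works}

Three questions remain open.

The first is complexity. The samples of \cref{sec:splice} exist by the ergodic theorem, and we have not bounded their length in terms of the precision and the size of the transducers.

The second is whether $\rate(R,S)$ is computable for every $S$. If several components of $S$ compete on the same input, a worst input must be bad for all of them at once. The worst-case cost is then no longer subadditive, and we lose the upper bounds \eqref{eq:rho}.

The third is the exact value of $\opt(\calS)$ for width three or more. It calls for a version of \cref{thm:periodic} in which three or more heads move over the same path. Our proof does not extend as it stands, because we have no analogue of \eqref{eq:dominate} when two heads share a block and a third does not.

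\end{document}
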